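\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\R}{\mathbb R}
\newcommand{\hk}{\hat K}
\newcommand{\bc}{\boldsymbol c}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Volcano-like curvature: a short proof]{A short proof of the existence of infinitely many solutions for volcano-like scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation
\[
-\Delta u=K(x)u^{\frac{n+2}{n-2}},\qquad u>0,\qquad u\in D^{1,2}(\R^n),\qquad n\ge5,
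\]
for a bounded function $K$, with no symmetry, such that
\[
K(x)=\kappa_0-c_0\big||x|-r_0\big|^m+o\big(\big||x|-r_0\big|^{m+1}\big)\quad\text{as }|x|\to r_0,
\]
where $\kappa_0,c_0,r_0>0$ and $\frac32\le m<n-2$. We give a short, self-contained proof that there are non-radial solutions of arbitrarily large energy. This contains the existence theorem of Li, Wei and Yang, and removes the inequality for a trigonometric series that they assume. The proof uses one Lyapunov--Schmidt reduction, with no rate for the remainder, and one Pohozaev identity.
\end{abstract}

\maketitle

\section{Introduction}

Which functions on $\mathbb S^n$ are scalar curvatures of metrics conformal to the round one? After stereographic projection, this question becomes the problem
\begin{equation}\label{eq}
-\Delta u=K(x)u^{\frac{n+2}{n-2}},\qquad u>0\ \text{ in }\R^n,\qquad u\in D^{1,2}(\R^n),
\end{equation}
with $K$ bounded. For $K\equiv1$ it is solved by the bubble
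\[
U(x)=c_n(1+|x|^2)^{-\frac{n-2}2},\qquad c_n=(n(n-2))^{\frac{n-2}4},
\]
and by its translates and rescalings. Solutions made of many bubbles are known for periodic $K$ \cite{Li,LWX} and for $K$ invariant under the rotations of a plane \cite{PWW}. We are concerned with curvatures which have a local maximum along a sphere:
\begin{equation}\label{volcano}
K(x)=\kappa_0-c_0\big||x|-r_0\big|^m+O\big(\big||x|-r_0\big|^{m+\theta}\big)\quad\text{as }|x|\to r_0,\qquad \kappa_0,c_0,r_0>0 .
\end{equation}
Wei and Yan \cite{WY} put $k$ bubbles at the vertices of a regular polygon and used $k$ as the large parameter.

\begin{thmA}[\cite{WY}]
Let $n\ge5$. If $K$ is radial and \eqref{volcano} holds with $\theta>0$ and $2\le m<n-2$, then \eqref{eq} has infinitely many non-radial solutions.
\end{thmA}

Without symmetry, each bubble has to be adjusted separately. For Schr\"odinger equations this was done by del Pino, Wei and Yao \cite{DWY}; see \cite{HLWW,Zh} for recent progress. For \eqref{eq}, Li, Wei and Yang obtained the following result. It involves the function $g(x)=\sum_{j\ge1}j^{-n}(1-\cos jx)$ and the inequality
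\begin{equation}\label{g}
g''<\frac{n-2}{n-1}\,\frac{(g')^2}{g}\quad\text{on }(0,\pi),
\end{equation}
which comes from \cite{MW} and was checked numerically for $n\le48$.

\begin{thmB}[{\cite[Theorem 1.1]{LWY}}]
Let $n\ge5$ and assume \eqref{g}. If \eqref{volcano} holds with $\theta>2$ and $\min\{\frac{n-2}2,2\}<m<n-2$, then \eqref{eq} has infinitely many non-radial solutions, of arbitrarily large energy.
\end{thmB}

The only proof that we know is the original one. It expands the projected equations to high order and then makes two further reductions. Ji and Pu \cite{JP} have since shown that for $m=n-2$ and $\theta=1$ there may be only finitely many solutions.

We give a short proof of Theorem B, under a weaker assumption.

\medskip
$(\mathbf K)$: $K\in L^\infty(\R^n)$, and there are $\kappa_0,c_0,r_0>0$ and $m\in[\frac32,n-2)$ such that, uniformly as $|x|\to r_0$,
\[
K(x)=\kappa_0-c_0\big||x|-r_0\big|^m+o\big(\big||x|-r_0\big|^{m+1}\big).
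\]

\begin{theorem}\label{main}
Let $n\ge5$ and let $K$ satisfy $(\mathbf K)$. Then \eqref{eq} has a sequence of non-radial solutions $u_k$ with $\int|\nabla u_k|^2\to\infty$.
\end{theorem}

\begin{remark}
Since $\min\{\frac{n-2}2,2\}\ge\frac32$, Theorem \ref{main} contains Theorem B. It allows every $\theta>1$ and does not assume \eqref{g}. We do not prove \eqref{g} itself, and we do not discuss the non-degeneracy results of \cite{LWY}.
\end{remark}

\begin{remark}
The boundedness of $K$ is automatic in the geometric problem and is also used in \cite[Section 3]{LWY}. Some restriction at infinity is unavoidable: for $K\ge0$ a solution is superharmonic, so $u\ge c|x|^{2-n}$ near infinity, and $\int Ku^{2n/(n-2)}$ diverges if $K\ge|x|^n$ there. Our solutions lie in $W^{2,\sigma}_{\rm loc}$ for all $\sigma<\infty$, and are classical if $K$ is locally H\"older continuous.
\end{remark}

Three points make the proof short. We describe them together with their antecedents.

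(\textbf 1) We only need to know that the solution of the projected problem is $(1+o(1))W$ pointwise, where $W$ is the sum of the bubbles. No rate is required, and all dimensions are treated at once. Estimates of this form belong to the $C^0$-theory of \cite{DHR}; see \cite{Pr} for their use in a construction. Our weighted norm is a variant of those in \cite{WY}.

(\textbf 2) We take as unknowns the \emph{differences} between the positions of consecutive bubbles. A single Pohozaev identity gives the gradient of the reduced energy in these unknowns with a relative error $o(1)$, and this is enough. It replaces the high order expansions of \cite[Section 4 and Appendix A]{LWY}. Pohozaev identities are used to locate bubbles in \cite{PWY,PWW}. Compactly supported constraints similar to ours appear in \cite{Zh}, and variations of many bubbles along a vector field appear in \cite{YZ}.

(\textbf 3) As in \cite{DWY,LWY}, the linearized reduced problem is circulant and the rotations are handled variationally. In our unknowns its inverse is bounded in the maximum norm, uniformly in $k$, and an elementary estimate replaces \eqref{g}. Wa\.zewski's principle \cite{Wa}, used as in \cite{CZ}, then yields a critical point with no further reduction. Unlike \cite{LWY}, we let the centers leave a fixed plane, since $K$ need not be even in any variable.

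Section \ref{pre} describes the configurations. Section \ref{red} contains the reduction and Section \ref{grad} computes the reduced gradient. Theorem \ref{main} is proved in Section \ref{proof}, with one elementary lemma left to the Appendix. Apart from textbook facts, we quote only the non-degeneracy of $U$.

\section{Preliminaries}\label{pre}

We write $N=n-2\ge3$, $p=\frac{n+2}{n-2}$, $\zeta=\sum_{l\ge1}l^{-N}$ and $\jb x=(1+|x|^2)^{1/2}$. After a dilation and a multiplication of $u$ by a constant, we may assume $\kappa_0=r_0=1$. Let
\[
\gamma_1=N^2c_n^2|\mathbb S^{n-1}|,\qquad \gamma_2=\frac{c_0}{p+1}\int|y_1|^mU^{p+1}\,dy .
\]
For a large integer $k$, define $R$, the spacing $d$ and the radius $\mu$ by
\begin{equation}\label{balance}
R=\frac k{2\pi},\qquad \mu=Rd,\qquad m\gamma_2\,\mu^{-m}=\zeta\gamma_1\,d^{-N}.
\end{equation}
Since $m<N$, we have $d\to\infty$ as $k\to\infty$. With $\hk(x)=K(x/\mu)$, the function $\mu^{N/2}u(\mu x)$ solves \eqref{eq} if and only if
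\begin{equation}\label{eqk}
-\Delta u=\hk u^p,\qquad u>0,\qquad u\in D^{1,2}(\R^n).
\end{equation}
The constants $C,c>0$ below do not depend on $k$, on the parameters or on the index of a bubble. Likewise $o(1)$ tends to zero as $k\to\infty$, uniformly in the parameters and indices.

Let $E$ be the space of $k$-periodic sequences $q_j=(t_j,s_j,a_j,b_j)\in\R\times\R\times\R\times\R^N$ such that
\[
\sum_ja_j=0,\qquad \sum_jb_je^{ij/R}=0 .
\]
Sums in $j$ run over one period, and a bar denotes the mean. We use the inner product $(q,q')=\sum_j q_j\cdot q_j'$ and the norms $\|q\|_\infty=\max_j|q_j|$ and $\|q\|_1=\sum_j|q_j|$. For $q\in E$ define $\theta_j\in\R$ and $w_j\in\R^N$ by
\[
R(\theta_{j+1}-\theta_j)=1+a_j,\quad\theta_0=0,\qquad R(w_{j+1}-w_j)=b_j-\bar b,\quad\bar w=\bar b .
\]
Then $\theta_{j+k}=\theta_j+2\pi$, the sequence $w$ is periodic, and
\begin{equation}\label{poincare}
|\theta_j-j/R|+|w_j|\le Ck^{-1}\|q\|_1\le C\|q\|_\infty\qquad(0\le j\le k).
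\end{equation}
Fix a small $\eta_0>0$, depending only on $n$, and let $\Xi=\{q\in E:\|q\|_\infty<\eta_0\}$. Write $x=(x',x'')\in\mathbb C\times\R^N$ and $\omega(\theta,w)=(\sqrt{1-|w|^2}\,e^{i\theta},w)\in\mathbb S^{n-1}$. For $(\cO,q)\in SO(n)\times\Xi$ we set
\[
\omega_j=\omega(\theta_j,w_j),\qquad Q_j=(\mu+t_j)\,\cO\omega_j,\qquad U_j=e^{-Ns_j/2}U\big(e^{-s_j}(x-Q_j)\big),\qquad W=\sum_jU_j .
\]
If $|i-j|$ denotes the distance in $\mathbb Z/k\mathbb Z$, then for large $k$
\begin{equation}\label{sep}
\tfrac12d|i-j|\le|Q_i-Q_j|\le Cd|i-j| .
\end{equation}

Theorem \ref{main} is a consequence of the following statement.

\begin{theorem}\label{thmk}
Let $n\ge5$ and let $K$ satisfy $(\mathbf K)$. For every large $k$ there are $(\cO,q)\in SO(n)\times\Xi$ and a solution $u$ of \eqref{eqk} with $|u-W|\le o(1)W$ in $\R^n$.
\end{theorem}

We first check that our parameters move all the bubbles freely.

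\begin{lemma}\label{subm}
The map $(\cO,q)\mapsto(Q_j,s_j)_j\in\R^{(n+1)k}$ is a submersion on $SO(n)\times\Xi$.
\end{lemma}

\begin{proof}
We may take $\cO=\mathrm{Id}$. Since $t_j$ and $s_j$ are free, it suffices to produce every variation $(\dot\theta_j,\dot w_j)_j$. Varying $(a,b)$ gives all those with $\dot\theta_0=0$ and $\sum_j\dot w_je^{ij/R}=0$. Rotating the plane $\mathbb C$ gives $\dot\theta_j=1$, $\dot w_j=0$. For a real linear map $M:\mathbb C\to\R^N$, the infinitesimal rotation $(x',x'')\mapsto(-M^{\rm T}x'',Mx')$ gives $\dot w_j=M(e^{ij/R})+O(\eta_0|M|)$, by \eqref{poincare}. Hence
\[
\frac1k\sum_j\dot w_je^{ij/R}=\frac12\big(M(1)+iM(i)\big)+O(\eta_0|M|),
\]
and this linear function of $M$ is onto $\mathbb C^N$ when $\eta_0$ is small.
\end{proof}

Next we collect the estimates on sums. Put
\[
r(x)=\min_j|x-Q_j|,\qquad S_\sigma(x)=\sum_j\jb{x-Q_j}^{-\sigma},\qquad V=S_{n+1/2},\qquad\|f\|_*=\|f/V\|_{L^\infty}.
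\]
Note that $W$ is comparable to $S_N$. Let $G=(-\Delta)^{-1}$ be the Newtonian potential.

\begin{lemma}
If $\sigma>1$ and $Q_j$ is a center nearest to $x$, then
\begin{equation}\label{sum}
\sum_{i\ne j}\jb{x-Q_i}^{-\sigma}\le C_\sigma d^{-1}(r+d)^{1-\sigma}.
\end{equation}
Moreover,
\begin{equation}\label{weights}
W^p\le C\jb r^{-\frac1{2N}}V,\qquad|Gf|\le C\|f\|_*W,\qquad|\nabla Gf|\le C\|f\|_*S_{N+1}.
\end{equation}
\end{lemma}

\begin{proof}
We have $|x-Q_i|\ge\max\{r,\frac12|Q_i-Q_j|\}\ge c(r+d|i-j|)$, and \eqref{sum} follows by summation. In particular $S_{3N/8}\le S_{9/8}\le C\jb r^{-1/8}$. Since $Np=(n+\frac12)+(p-1)\frac{3N}8$, H\"older's inequality gives $S_N^p\le V S_{3N/8}^{4/N}$. This is the first bound in \eqref{weights}. The other two follow from
\[
\int|x-y|^{-\sigma}\jb y^{-n-1/2}\,dy\le C\jb x^{-\sigma},\qquad\sigma=N,\ N+1.\qedhere
\]
\end{proof}

Let $(T_jv)(y)=e^{Ns_j/2}v(Q_j+e^{s_j}y)$. By \eqref{sum} and $(\mathbf K)$, on each fixed ball
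\begin{equation}\label{local}
T_jW=U+o(1)\ \text{ in }C^1,\qquad \hk(Q_j+e^{s_j}y)=1+o(1).
\end{equation}

\section{The Lyapunov--Schmidt Reduction}\label{red}

Let $Z_0=y\cdot\nabla U+\frac N2U$ and $Z_\alpha=\partial_\alpha U$ for $1\le\alpha\le n$. The non-degeneracy of $U$ \cite{Rey,BE} is the statement that these functions span the space of solutions $\psi\in D^{1,2}(\R^n)$ of $-\Delta\psi=pU^{p-1}\psi$. Fix a smooth radial function $\chi\ge0$ with $\chi=1$ for $|y|\le1$ and $\chi=0$ for $|y|\ge2$. Set
\[
Y_\alpha=\chi Z_\alpha,\qquad Y_{j\alpha}(x)=Y_\alpha\big(e^{-s_j}(x-Q_j)\big).
\]
The matrix $(\int Y_\alpha Z_{\alpha'})$ is diagonal with positive diagonal entries.

\begin{proposition}\label{reduction}
For large $k$ and all $(\cO,q)\in SO(n)\times\Xi$ there are $u=W+Gf$ and $\bc=(c_{j\alpha})$, depending smoothly on $(\cO,q)$, such that $\|f\|_*=o(1)$ and
\begin{equation}\label{proj}
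-\Delta u-\hk u^p=\sum_{j,\alpha}c_{j\alpha}Y_{j\alpha},\qquad\int(T_ju-U)Y_\alpha=0\quad\text{for all }j,\alpha .
\end{equation}
In particular $u>0$, $u\in D^{1,2}(\R^n)$, and
\begin{equation}\label{close}
|u-W|\le o(1)W,\qquad|\nabla(u-W)|\le o(1)S_{N+1}.
\end{equation}
\end{proposition}

We work in the Banach space $\mathcal X$ of pairs $(f,\bc)$, with norm $\|f\|_*+\max|c_{j\alpha}|$. Problem \eqref{proj} reads $\cF(f,\bc)=0$, where
\[
\cF(f,\bc)=\Big(f+\sum_jU_j^p-\hk(W+Gf)^p-\sum_{j,\alpha} c_{j\alpha}Y_{j\alpha},\ \Big(\int\big(T_j(W+Gf)-U\big)Y_\alpha\Big)_{j,\alpha}\Big).
\]

\subsection{Linear Theory}
The derivative of $\cF$ at the origin is
\[
L(f,\bc)=\Big(f-p\hk W^{p-1}Gf-\sum_{j,\alpha}c_{j\alpha}Y_{j\alpha},\ \Big(\int Y_\alpha\,T_jGf\Big)_{j,\alpha}\Big).
\]

\begin{lemma}\label{linear}
For large $k$ the operator $L:\mathcal X\to\mathcal X$ is invertible, and $\|L^{-1}\|\le C$.
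\end{lemma}

\begin{proof}
By \eqref{weights} and the Arzel\`a--Ascoli theorem, $L-\mathrm{Id}$ is compact. So it suffices to exclude a sequence $k\to\infty$ along which $\|(f,\bc)\|=1$ and $\|L(f,\bc)\|\to0$.

Let $\phi=Gf$ and choose any indices $j=j(k)$. By \eqref{sum} and \eqref{weights}, a subsequence of $T_j\phi$ converges locally uniformly to some $\psi$ with $|\psi|+\jb y|\nabla\psi|\le C\jb y^{-N}$. Thus $\psi\in D^{1,2}(\R^n)$. We may also assume $e^{(n+2)s_j/2}c_{j\alpha}\to c^\infty_\alpha$. By \eqref{local},
\[
-\Delta\psi-pU^{p-1}\psi=\sum_\alpha c^\infty_\alpha Y_\alpha,\qquad\int\psi Y_\alpha=0 .
\]
Testing with $Z_\alpha$ gives $c^\infty_\alpha=0$, and then $\psi=0$ by non-degeneracy. As the indices were arbitrary, $\max|c_{j\alpha}|\to0$, and $\phi\to0$ uniformly on $\{r\le \ell\}$ for each fixed $\ell$. On $\{r\ge\ell\}$ we have $W^{p-1}|\phi|\le C\ell^{-1/(2N)}V$ by \eqref{weights}. Hence $\|W^{p-1}\phi\|_*\to0$. The first component of $L$ now gives $\|f\|_*\to0$, a contradiction.
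\end{proof}

\subsection{Nonlinear Analysis}

\begin{proof}[Proof of Proposition \ref{reduction}]
The function $|\hk W^p-\sum_j U_j^p|/V$ is $o(1)$ on $\{r\le\ell\}$ by \eqref{local}, and is at most $C\ell^{-1/(2N)}$ elsewhere. The second component of $\cF(0)$ is also $o(1)$ by \eqref{local}. So $\|\cF(0)\|=o(1)$.

On a ball of fixed small radius in $\mathcal X$ we have $|Gf|\le W/2$. There $\cF$ is smooth, and $\|D\cF(f,\bc)-L\|\le C\|f\|_*$ because $W^p\le CV$. By Lemma \ref{linear}, $\mathrm{Id}-L^{-1}\cF$ is a contraction of a smaller ball of fixed radius. Its unique fixed point has norm $o(1)$, and \eqref{close} follows from \eqref{weights}.

For fixed $k$, all the norms $\|\cdot\|_*$ are equivalent to $\|\jb x^{n+1/2}f\|_{L^\infty}$, and $\cF$ is jointly smooth in $(f,\bc,\cO,q)$. This needs no regularity of $K$, since $\hk$ does not depend on $(\cO,q)$. The implicit function theorem gives the smooth dependence.
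\end{proof}

The reduced energy is the smooth function
\[
J(\cO,q)=\frac12\int|\nabla u|^2-\frac1{p+1}\int\hk u^{p+1}.
\]
A dot will denote differentiation along a tangent vector of $SO(n)\times\Xi$.

\begin{lemma}\label{derivative}
Let $A_j$ be arbitrary antisymmetric matrices, and put
\[
D_jv=\big(\dot Q_j+(\dot s_j+A_j)(x-Q_j)\big)\cdot\nabla v+\tfrac N2\dot s_jv .
\]
Then
\begin{equation}\label{dJ}
\dot J=-\sum_{j,\alpha}c_{j\alpha}\int Y_{j\alpha}D_ju .
\end{equation}
For large $k$, at every critical point of $J$ the function $u$ solves \eqref{eqk}.
\end{lemma}

\begin{proof}
By \eqref{proj}, $\dot J=\sum c_{j\alpha}\int Y_{j\alpha}\dot u$. Differentiating the constraint gives $\int Y_\alpha T_j(\dot u+D_ju)=0$ when $A_j=0$. Since $U$ is radial, the matrix $A_j$ adds to this integral the quantity
\[
\int Y_\alpha\,A_jy\cdot\nabla(T_ju-U)=-\int(A_jy\cdot\nabla Y_\alpha)(T_ju-U).
\]
It vanishes because $A_jy\cdot\nabla Y_\alpha$ is a linear combination of $Y_1,\dots,Y_n$. This proves \eqref{dJ}.

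At a critical point, Lemma \ref{subm} allows us to take $(\dot Q_j,\dot s_j)$ arbitrary in \eqref{dJ}. Take $A_j=0$. By \eqref{local} and \eqref{close}, on the support of $\chi$ we have
\[
T_jD_ju=e^{-s_j}\dot Q_j\cdot\nabla U+\dot s_jZ_0+o(1)(|\dot Q_j|+|\dot s_j|).
\]
Since $(\int Y_\alpha Z_{\alpha'})$ is invertible, $\bc=0$.
\end{proof}

\section{Computation of the Reduced Gradient}\label{grad}

Define
\[
\Psi(s,t)=\frac{\int|t+e^sy_1|^mU^{p+1}\,dy}{\int|y_1|^mU^{p+1}\,dy},\qquad\beta=\frac\zeta m\,\partial_t^2\Psi(0,0).
\]
The function $\Psi$ is smooth and even in $t$, and $\Psi(s,0)=e^{ms}$. Since $m>1$, we have $\beta>0$. For $l\ge1$ put
\[
s_{jl}=\frac{s_j+s_{j+l}}2,\qquad a_{jl}=\frac1l\sum_{i=j}^{j+l-1}a_i,\qquad b_{jl}=\frac Rl(w_{j+l}-w_j)=\frac1l\sum_{i=j}^{j+l-1}b_i-\bar b .
\]
Let $H$ be the symmetric operator on $E$ with quadratic form
\begin{equation}\label{H}
(Hq,q)=\sum_j(\beta t_j^2+m\zeta s_j^2)+\sum_{l\ge1}l^{-N}\sum_j\Big(|b_{jl}|^2-|w_j|^2-N(s_{jl}-a_{jl})^2-a_{jl}^2\Big).
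\end{equation}
This section proves the following estimate.

\begin{proposition}\label{gradient}
For $(\cO,q)\in SO(n)\times\Xi$, the gradient $\nabla_qJ\in E$ satisfies
\[
\big\|\gamma_1^{-1}d^N\nabla_qJ-Hq\big\|_\infty\le C\|q\|_\infty^2+o(1).
\]
\end{proposition}

From now on $\cO$ is held fixed and the dot refers to a direction $\dot q\in E$. Since $(\mathbf K)$ is invariant under rotations, we may assume $\cO=\mathrm{Id}$. We compare $J$ with the explicit function
\[
\cE(q)=\frac\zeta m\sum_j\Psi(s_j,t_j)-\frac1N\sum_{0\le i<j<k}e^{N(s_i+s_j)/2}\frac{d^N}{|Q_i-Q_j|^N}.
\]

\subsection{A Pohozaev identity}

\begin{lemma}\label{poho}
We have $\gamma_1^{-1}d^N\dot J=\dot\cE+o(1)\|\dot q\|_1$.
\end{lemma}

\begin{proof}
\textbf{Step 1: a vector field.} Take $A_j=\dot\omega_j\omega_j^{\rm T}-\omega_j\dot\omega_j^{\rm T}$, so that $\dot Q_j=\dot t_j\omega_j+A_jQ_j$. Let
\[
\lambda_j=R|A_{j+1}-A_j|+\sum_{i\in\{j,j+1\}}\big(|A_i|+|\dot s_i|+|\dot t_i|\big).
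\]
The matrix $A_j$ is smooth in $(\theta_j,w_j)$ and linear in $(\dot\theta_j,\dot w_j)$. Therefore
\[
R|A_{j+1}-A_j|+|A_j|\le C\big(|\dot a_j|+R|\dot w_{j+1}-\dot w_j|+|\dot\theta_j|+|\dot w_j|\big).
\]
The linear part of \eqref{poincare} gives $|\dot\theta_j|+|\dot w_j|\le C\|\dot q\|_1/k$, and so
\begin{equation}\label{lambda}
\sum_j\lambda_j\le C\|\dot q\|_1 .
\end{equation}

Let $B_j=B(Q_j,d/10)$ and $\chi_j(x)=\chi(10(x-Q_j)/d)$. On $B_j$ we have $|\arg x'-\theta_j|\le\frac1{4R}$. Choose a smooth $2\pi$-periodic antisymmetric matrix $A(\theta)$, equal to $A_j$ for $|\theta-\theta_j|\le\frac1{4R}$, with $|A'|\le CR|A_{j+1}-A_j|$ on $[\theta_j,\theta_{j+1}]$. Fix a cutoff $\tilde\chi$ supported in $\{|x'|>\frac12,\,|x|<2\}$ and equal to $1$ on $\{|x'|\ge\frac34,\,|x|\le\frac32\}$. Define
\[
X_1=\tilde\chi(x/\mu)A(\arg x')x,\qquad X_2=\sum_j\chi_j\big(\dot t_j\omega_j+\dot s_j(x-Q_j)\big),\qquad\sigma=\sum_j\chi_j\dot s_j,
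\]
and put $X=X_1+X_2$ and $Dv=X\cdot\nabla v+\frac N2\sigma v$. Then $X_1\cdot x=0$, and $D=D_j$ on $B_j$. The supports of $X$ and $\sigma$ are covered by the balls $B_j$ and the wedges
\[
\Omega_j=\big\{|x'|\ge\mu/2,\ |x|\le2\mu,\ \theta_j\le\arg x'\le\theta_{j+1}\big\}\setminus\textstyle\bigcup_iB_i .
\]
On $B_j\cup\Omega_j$ we have
\begin{equation}\label{X}
\mu^{-1}|X|+|\nabla X|+|\sigma|+r|\nabla\sigma|\le C\lambda_j .
\end{equation}
Since $Y_{j\alpha}$ is supported in $B_j$, \eqref{proj} and \eqref{dJ} give
\begin{equation}\label{identity}
\dot J=\int\Delta u\,Du+\int\hk u^pDu .
\end{equation}

\textbf{Step 2: estimates outside the balls.} Let $\Gamma_j=c_ne^{Ns_j/2}|x-Q_j|^{-N}$, $\Gamma=\sum_j\Gamma_j$ and $\Sigma=d^{-1}r^{-N}$. Where $r\ge d/10$, \eqref{sum} and \eqref{close} give
\begin{equation}\label{outer}
\frac ur+|\nabla u|\le C\Sigma,\qquad\frac{|u-\Gamma|}r+|\nabla(u-\Gamma)|\le o(1)\Sigma,\qquad u^{p-1}\le\frac C{d^2r^2}.
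\end{equation}
For $x\in\Omega_j$ we have $|x-Q_i|\ge cd(|i-j|-1)$, so $d+|x-Q_j|\le Cr$ by \eqref{sep}. Also $\Omega_j$ lies in a slab of width $Cd$. Hence
\begin{equation}\label{slab}
\int_{\Omega_j}\Sigma^2\le Cd^{-1}\int_{\R^{N+1}}(d+|z|)^{-2N}\,dz\le Cd^{-N}.
\end{equation}
By \eqref{lambda}, an integrand bounded by $o(1)\lambda_j\Sigma^2$ on each $\Omega_j$ thus contributes $o(d^{-N})\|\dot q\|_1$ in total. We call any term of this size \emph{negligible}.

\textbf{Step 3: the first integral in \eqref{identity}.} For $v\in W^{2,2}_{\rm loc}$, integration by parts gives
\[
-\int\Delta v\,Dv=P(v):=\int\Big(\nabla v\cdot(\nabla X)\nabla v+\tfrac12(N\sigma-\dv X)|\nabla v|^2+\tfrac N2v\nabla\sigma\cdot\nabla v\Big).
\]
The last integrand vanishes on each $B_j$, so we regard $P$ as an integral over $\bigcup_j\Omega_j$. By \eqref{X} and \eqref{outer}, $P(u)-P(\Gamma)$ is negligible.

To compute $P(\Gamma)$, modify $\Gamma_j$ inside $B_j$ to a smooth function $\tilde\Gamma_j$, radial about $Q_j$. Then $-\Delta\tilde\Gamma_j$ is radial, is supported in $\overline{B_j}$, and has mass $N|\mathbb S^{n-1}|c_ne^{Ns_j/2}$. We get
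\[
P(\Gamma)=P\Big(\sum_j\tilde\Gamma_j\Big)=\sum_{i,j}\int(-\Delta\tilde\Gamma_j)\,D_j\tilde\Gamma_i .
\]
The terms with $i=j$ vanish, because $D_j$ generates rigid motions and rescalings that preserve the Dirichlet integral. For $i\ne j$, the function $D_j\Gamma_i$ is harmonic in $B_j$. By the mean value property, the corresponding term equals
\[
N|\mathbb S^{n-1}|c_ne^{Ns_j/2}\Big(\dot Q_j\cdot\nabla\Gamma_i(Q_j)+\tfrac N2\dot s_j\Gamma_i(Q_j)\Big).
\]
Therefore $P(\Gamma)$ is exactly the derivative of $\frac{\gamma_1}N\sum_{i<j}e^{N(s_i+s_j)/2}|Q_i-Q_j|^{-N}$.

\textbf{Step 4: the second integral in \eqref{identity}.} Write $\hk=K_0+K_1$, where $K_0=1-c_0\tau^m$ and $\tau=\big||x|/\mu-1\big|$. On $B_j$ we have $\tau\le C\jb{x-Q_j}/\mu=o(1)$, so $(\mathbf K)$, \eqref{sum}, \eqref{close} and \eqref{X} give
\[
|K_1u^pDu|\le o(1)\lambda_j\mu^{-m}\jb{x-Q_j}^{m-2n}.
\]
On $\Omega_j$ we have $|K_1|\le C\tau\le Cr/\mu$ and $|Du|\le C\lambda_j\mu\Sigma$, so $|K_1u^pDu|\le Cd^{-2}\lambda_j\Sigma^2$. Since $m<n$ and $\mu^{-m}\le Cd^{-N}$, the integral $\int K_1u^pDu$ is negligible.

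Since $K_0$ is radial, $X_1\cdot\nabla K_0=0$. Using $\frac N2=\frac n{p+1}$, we obtain
\[
(p+1)\int K_0u^pDu=\int(n\sigma-\dv X)K_0u^{p+1}-\int(X_2\cdot\nabla K_0)u^{p+1}.
\]
The first integrand on the right vanishes on the balls and is $O(d^{-2}\lambda_j\Sigma^2)$ on $\Omega_j$, so its integral is negligible. In the second, put $x=Q_j+e^{s_j}y$ on the support of $\chi_j$. The integrand is then bounded by $C\lambda_j\mu^{-m}\jb y^{m-2n}$. For bounded $y$ we have $T_ju=U+o(1)$ and
\[
|x|-\mu=t_j+e^{s_j}y\cdot\omega_j+o(1),\qquad X_2\cdot\frac x{|x|}=\dot t_j+\dot s_je^{s_j}y\cdot\omega_j+o(1)\lambda_j .
\]
By dominated convergence, up to negligible terms,
\[
\int\hk u^pDu=\gamma_2\mu^{-m}\sum_j\big(\dot s_j\partial_s\Psi+\dot t_j\partial_t\Psi\big)(s_j,t_j).
\]
Together with Step 3, \eqref{identity} and \eqref{balance}, this proves the lemma.
\end{proof}

\subsection{Linearization}

\begin{lemma}\label{taylor}
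We have $\dot\cE=(Hq,\dot q)+\big(O(\|q\|_\infty^2)+o(1)\big)\|\dot q\|_1$.
\end{lemma}

\begin{proof}
The vector $z_{jl}=(s_{jl},a_{jl},b_{jl},w_j)$ is linear in $q$. By \eqref{poincare}, uniformly in $l$,
\begin{equation}\label{z}
|z_{jl}|\le C\|q\|_\infty,\qquad\sum_j|\dot z_{jl}|\le C\|\dot q\|_1 .
\end{equation}
For $0\le\delta\le\pi$ and small $(a,b,w)\in\R\times\R^N\times\R^N$, consider the squared difference quotient
\[
\rho(\delta,a,b,w)=\delta^{-2}\big|\omega(\delta(1+a),w+\delta b)-\omega(0,w)\big|^2 .
\]
It is smooth up to $\delta=0$. It is bounded away from zero, since $\rho(\delta,0,0,0)\ge4/\pi^2$. Its value at $\delta=0$ is
\[
\rho_0(a,b,w)=(1-|w|^2)(1+a)^2+|b|^2+\frac{(w\cdot b)^2}{1-|w|^2}.
\]
For $1\le l\le k/2$ we have the exact formula
\[
\frac{|Q_{j+l}-Q_j|^2}{d^2l^2}=\Big(1+\frac{t_j}\mu\Big)\Big(1+\frac{t_{j+l}}\mu\Big)\rho\Big(\frac lR,a_{jl},b_{jl},w_j\Big)+\frac{(t_{j+l}-t_j)^2}{d^2l^2}.
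\]
Let $\Phi(s,a,b,w)=-\frac1Ne^{Ns}\rho_0(a,b,w)^{-N/2}$. The term of $\cE$ belonging to the pair $\{j,j+l\}$ then differs from $l^{-N}\Phi(z_{jl})$ by a function of $(z_{jl},t_j,t_{j+l})$ whose gradient is $O(l^{-N}(l/R+1/d))$. These bounds sum to $o(1)$ over $l$, as does $l^{-N}$ over $l\ge k/2$. By \eqref{z}, up to an error $o(1)\|\dot q\|_1$, $\dot\cE$ is therefore the derivative of
\[
\frac\zeta m\sum_j\Psi(s_j,t_j)+\sum_{l\ge1}l^{-N}\sum_j\Phi(z_{jl}).
\]
The Taylor expansions at the origin are
\begin{align*}
\tfrac\zeta m\Psi&=\tfrac\zeta m+\zeta s+\tfrac12(m\zeta s^2+\beta t^2)+\cdots,\\
\Phi&=-\tfrac1N-s+a+\tfrac12\big(|b|^2-|w|^2-N(s-a)^2-a^2\big)+\cdots .
\end{align*}
The linear terms cancel, because $\sum_js_{jl}=\sum_js_j$ and $\sum_ja_{jl}=0$. The quadratic terms add up to $\frac12(Hq,q)$. By \eqref{z}, the remainders contribute $O(\|q\|_\infty^2)\|\dot q\|_1$ to the derivative.
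\end{proof}

\begin{proof}[Proof of Proposition \ref{gradient}]
The orthogonal projection $\Pi$ onto $E$ removes three Fourier modes, so $\|\Pi v\|_1\le4\|v\|_1$ for every periodic sequence $v$. Apply Lemmas \ref{poho} and \ref{taylor} with $\dot q=\Pi v$, and take the supremum over $\|v\|_1\le1$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Invertibility of $H$}
Write $|H|=(H^2)^{1/2}$.

\begin{proposition}\label{inverse}
The operator $H$ is invertible, and $H$ and $|H|^{-1}$ are bounded on $(E,\|\cdot\|_\infty)$ uniformly in $k$.
\end{proposition}

Let $\varphi_l(\xi)=\frac12(1+e^{il\xi})$ and $\psi_l(\xi)=\frac1l(1+e^{i\xi}+\dots+e^{i(l-1)\xi})$. Let $h(\xi)$ be the Hermitian matrix of the form
\begin{equation}\label{symbol}
\beta|\hat t|^2+m\zeta|\hat s|^2+\sum_{l\ge1}l^{-N}\Big(|\psi_l\hat b|^2-N|\varphi_l\hat s-\psi_l\hat a|^2-|\psi_l\hat a|^2\Big).
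\end{equation}
It is $2\pi$-periodic and does not depend on $k$. It is of class $C^1$, since $\varphi_l$ and $\psi_l$ are bounded by $1$, their derivatives are $O(l)$, and $N\ge3$. It splits into a $t$-block $\beta>0$, a scalar $b$-block $\sum_l l^{-N}|\psi_l|^2\ge1$, and a $2\times2$ block in $(s,a)$. The next lemma takes the place of \eqref{g} and is proved in the Appendix.

\begin{lemma}\label{block}
If $m\ge\frac32$, then for every $\xi$ the $(s,a)$-block of $h(\xi)$ has one positive and one negative eigenvalue.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{inverse}]
The operator $H$ commutes with the shift in $j$. So it acts on the mode $q_j=\hat qe^{ij\xi}$, where $\xi=\nu/R$ and $-k/2<\nu\le k/2$, by a Hermitian matrix $h_\nu$. We read it off from \eqref{H}.
\begin{itemize}
\item For $|\nu|\ge2$ we have $\hat w=\hat b/(R(e^{i\xi}-1))$. Thus $h_\nu$ is $h(\xi)$ with the $b$-block lowered by
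\[
\frac\zeta{R^2|e^{i\xi}-1|^2}\le\frac{\zeta\pi^2}{4\nu^2}\le\frac{1.21\,\pi^2}{16}<\frac34 .
\]
\item For $\nu=\pm1$ we have $\hat b=0$, and $h_\nu$ consists of the other blocks of $h(\xi)$.
\item For $\nu=0$ we have $\hat a=0$, and the form is $\beta|\hat t|^2-(N-m)\zeta|\hat s|^2-\zeta|\hat b|^2$.
\end{itemize}
By Lemma \ref{block} and compactness, all $h_\nu$ and their inverses are uniformly bounded. Extend $H$ and $|H|^{-1}$ by zero on $E^\perp$. Their symbols then differ from $h(\nu/R)$ and $|h(\nu/R)|^{-1}$ by $O((1+\nu^2)^{-1})$. These differences define uniformly bounded operators, because they are summable in $\nu$ and the projection onto one Fourier mode has norm $1$ for $\|\cdot\|_\infty$.

Finally, $h$ and $|h|^{-1}=(h^2)^{-1/2}$ are fixed periodic $C^1$ functions, so their Fourier series converge absolutely. The operators with these symbols are absolutely convergent combinations of shifts, with coefficients independent of $k$. They are therefore uniformly bounded too.
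\end{proof}

\subsection{A critical point of the reduced energy}

\begin{proof}[Proof of Theorem \ref{thmk}]
Let $E_\pm$ be the positive and negative spectral subspaces of $H$, and write $q=q_++q_-$ accordingly. The projections onto $E_\pm$ are $\frac12(\mathrm{Id}\pm|H|^{-1}H)$, which are uniformly bounded by Proposition \ref{inverse}. For $0<\eta<\eta_0/2$ consider the compact set
\[
\mathcal B=SO(n)\times\{q\in E:\|q_+\|_\infty\le\eta,\ \|q_-\|_\infty\le\eta\}
\]
and the descending gradient flow
\[
\cO'=-\nabla_{\cO}J,\qquad q'=-\gamma_1^{-1}d^N|H|^{-1}\nabla_qJ .
\]
By Propositions \ref{gradient} and \ref{inverse}, on $\mathcal B$ we have
\[
\|q_+'+q_+\|_\infty+\|q_-'-q_-\|_\infty\le C\eta^2+o(1).
\]
Fix $\eta$ so small, and then take $k$ so large, that the right-hand side is at most $\eta/2$. Then $\|q_+\|_\infty$ strictly decreases whenever it equals $\eta$, and $\|q_-\|_\infty$ strictly increases whenever it equals $\eta$. So a trajectory can leave $\mathcal B$ only through $\{\|q_-\|_\infty=\eta\}$, and it leaves as soon as it reaches this set.

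Let $\mathcal D=\{q\in E_-:\|q\|_\infty\le\eta\}$. Suppose that every trajectory starting in $\{\mathrm{Id}\}\times\mathcal D$ leaves $\mathcal B$. By the strict monotonicity just noted, the exit time is continuous on $\mathcal D$ and vanishes on $\partial\mathcal D$. The value of $q_-$ at the exit time then defines a retraction of $\mathcal D$ onto $\partial\mathcal D$, which contradicts Brouwer's theorem.

Hence some trajectory stays in $\mathcal B$ for all positive times. Since $J$ is bounded on $\mathcal B$, its gradient tends to zero along a sequence of times. By compactness, $J$ has a critical point in $\mathcal B$. Lemma \ref{derivative} and \eqref{close} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The solutions of Theorem \ref{thmk} satisfy $\int u^{p+1}\ge ck$, so $\int|\nabla u|^2\to\infty$ by the Sobolev inequality. We have $u(Q_0)\ge c$. At the point of the sphere $\{|x|=|Q_0|\}$ in the direction of $Q_0+Q_1$ we have $r\ge cd$, so $u=o(1)$ there by \eqref{sum}. Thus $u$ is not radial. The rescaling $u_k(x)=\mu^{N/2}u(\mu x)$ preserves both properties and gives solutions of \eqref{eq}.
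\end{proof}

\appendix
\section{Proof of Lemma \ref{block}}

By conjugation we may assume $0\le\xi\le\pi$. The form is negative at $(\hat s,\hat a)=(0,1)$. We show that it is positive at $(\hat s,\hat a)=(1,\kappa\varphi_1)$, where $\kappa=\frac N{N+1}$. Its value there is $m\zeta-\sum_ll^{-N}F_l$, where
\[
F_l=N\Big(\cos y-\vartheta\frac{\sin y}y\Big)^2+\Big(\vartheta\frac{\sin y}y\Big)^2,\qquad y=\frac{l\xi}2,\qquad\vartheta=\kappa\,\frac\xi2\cot\frac\xi2\in[0,1],
\]
with the obvious limits at $\xi=0$. For $l=1$ we get $F_1=\kappa\cos^2(\xi/2)\le\kappa$.

Let $l\ge2$. If $y\le\pi/2$, then $\cos y$ and $\vartheta\sin y/y$ both lie in $[0,1]$, so $F_l\le N+1$. If $y\ge\pi/2$, then $y^{-2}<\frac12$, and the Cauchy--Schwarz inequality gives $F_l\le N(1+y^{-2})+y^{-2}$. In both cases $F_l\le\frac{3N+1}2$. Since $m\ge\frac32$,
\[
m\zeta-\sum_ll^{-N}F_l\ge\frac12+\frac1{N+1}-\frac{3N-2}2(\zeta-1).
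\]
For $N=3$ we have $\zeta<1.21$, and the right-hand side exceeds $0.75-0.735>0$. For each $l\ge2$, the quantity $(3N-2)l^{-N}$ decreases with the integer $N\ge3$. So for $N\ge4$ we have $\frac{3N-2}2(\zeta-1)\le5(\frac{\pi^4}{90}-1)<\frac12$, and the right-hand side is again positive. \qed

\end{document}
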